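\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\HG}{\mathcal{H}_G}
\newcommand{\Gall}{\mathcal{G}}
\newcommand{\Gfin}{\mathcal{G}_{\rm fin}}
\newcommand{\Ggen}{\mathcal{G}_{\rm gen}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{Pn}{Proposition}

\begin{document}

\title{\Large\bf A criterion for separability in Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diffeomorphism-invariant state space of loop quantum gravity is
nonseparable, and several large extensions of the diffeomorphism group
have been proposed as remedies. We determine exactly which extensions
work, among all groups of bi-Lipschitz homeomorphisms that act on spin
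networks. For graphs whose links have contact of finite order, the
invariant state space is separable if and only if, for every $k$, some
element of the group acts nonlinearly on the $k$-th derivatives of the
links at a point. It is therefore enough to add a single homeomorphism
to the diffeomorphisms. We exhibit one that has one singular point,
preserves volume, and has bi-Lipschitz constant arbitrarily close to
one. We also prove two obstructions, valid for every group of
homeomorphisms acting on spin networks: separability fails if all
smooth graphs are allowed, and it fails if the Ashtekar--Lewandowski
volume operator is covariant.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In loop quantum gravity (LQG), the quantum states of space are labelled
by spin networks taken up to diffeomorphisms. A diffeomorphism has only
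finitely many Taylor coefficients of each order at a node, so a node
with many links has continuous invariants. These moduli were noticed in
\cite{RS} and analysed in \cite{GR}. They make the space of
diffeomorphism-invariant states nonseparable.

Fairbairn and Rovelli \cite{FR} proposed to remove them by enlarging
the gauge group to $\Diff^*$, the group of all homeomorphisms that are
smooth, with their inverses, outside a finite set. They showed that
smooth graphs fall into countably many classes under $\Diff^*$. Other
enlargements have been studied by Zapata \cite{Zapata}, Koslowski
\cite{Koslowski}, Bahr and Thiemann \cite{BT} and Engle \cite{Engle};
see \cite{AZ} for a recent account of the proposed remedies. In these
works the group is so large that a map between two given graphs can be
built to order. This does not tell us how much of the enlargement is
needed. The enlargements also have a cost: the Ashtekar--Lewandowski
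volume operator \cite{AL} ceases to be covariant \cite{FR,Thiemann}.
How small can the extension be? Can a smaller one avoid this cost?

We answer the first question with a necessary and sufficient condition,
valid for every group $G$ of bi-Lipschitz homeomorphisms that contains
the diffeomorphisms and maps graphs to graphs. A diffeomorphism acts
linearly on the tangents of the links at a point. For $k\ge2$ it acts
affinely on their $k$-th derivatives, once the lower ones are fixed. We
say that $G$ \emph{bends at order $k$} if one of its elements fails to
do so somewhere. Our main result, Proposition~\ref{main}, concerns
graphs whose links have contact of finite order, a class that includes
all graphs with analytic links. It states that \emph{the space of
$G$-invariant states is separable if and only if $G$ bends at every
order}. The form of the nonlinearity is irrelevant. As a consequence,
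the whole of $\Diff^*$ can be replaced by the diffeomorphisms together
with \emph{one} explicit map (Proposition~\ref{one}).

Some restriction on the graphs is unavoidable. The group $\Diff^*$
defines an equivalence relation on smooth graphs, but it does not map
smooth graphs to smooth graphs. We show that every group which does has
uncountably many orbits, once contact of infinite order is allowed
(Proposition~\ref{flat}).

The answer to the second question is negative. Every group under which
the Ashtekar--Lewandowski operator is covariant leaves the state space
nonseparable (Proposition~\ref{nogo}). For bi-Lipschitz groups and
generic nodes this is the only obstruction: either the operator is
covariant, or all the moduli disappear (Proposition~\ref{dich}).

Two results from other fields are close in spirit to our argument.
Bogomolov and Rovinsky \cite{BR} showed that the projective group of an
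infinite projective plane, together with any bijection that is not a
collineation, is $n$-transitive for all $n$. Cheng, Li, Lin and Shen
\cite{CLLS} showed that an affine-invariant family of Lipschitz vector
fields containing a nonlinear one can steer any finite set of points.
We borrow from \cite{CLLS} the idea of taking a Fourier transform in a
translation parameter. Here the vector fields are only measurable, and
they act on jets of all orders, which the diffeomorphisms couple to one
another. We use neither theorem.

Section 2 defines the state space and identifies the moduli that an
extension can fail to remove. Section 3 proves the criterion and
constructs the single generator. Section 4 deals with the geometrical
operators, and Section 5 concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sources of nonseparability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

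\subsection{$\HG$, the space of the invariant states}

Let $\Sigma$ be a connected, second countable, smooth 3-manifold
without boundary. Let $\Diff$ be the group of diffeomorphisms joined to
the identity by a compactly supported isotopy. A \emph{link} is the
image of a smooth embedding $[0,1]\to\Sigma$. A \emph{graph} is a
finite union of links meeting at most at endpoints. We regard it as a
subset of $\Sigma$, and write $\Gall$ for the set of all graphs. A
\emph{branch} at $x$ is the germ at $x$ of a link ending at $x$. The
branches of a graph at $x$ form its \emph{star} at $x$. A \emph{node}
is a point of the graph whose star does not consist of the two halves
of a smooth curve.

Let $\mathcal{K}_\Gamma$ be the Hilbert space spanned by the $SU(2)$
invariant spin network states on $\Gamma$ with all spins nonzero. It is
separable, and it does not depend on how $\Gamma$ is cut into links.
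The kinematical space of spin networks is the orthogonal sum of the
$\mathcal{K}_\Gamma$ \cite{BS}.

Call a homeomorphism $\phi$ \emph{admissible} if $\phi$ and $\phi^{-1}$
map branches to branches. By compactness, this is the same as mapping
graphs to graphs. It is the condition under which carrying a spin
network along $\phi$ defines a unitary operator $U_\phi$, with
$U_\phi\mathcal{K}_\Gamma=\mathcal{K}_{\phi\Gamma}$. Throughout the
paper, \emph{$G$ is a group of admissible homeomorphisms containing
$\Diff$}. We call $G$ a \emph{Lipschitz group} if its elements are
locally bi-Lipschitz, and we call its orbits in $\Gall$
\emph{$G$-knots}.

Averaging over $G$ the spin networks on a class of graphs
$\mathcal{C}\subset\Gall$, as in \cite{BS,FR}, gives the space
\beq
\HG(\mathcal{C})\cong\bigoplus_{[\Gamma]}\mathcal{K}_\Gamma^{\rm sym}.
\label{HG}
\eeq
The sum is over the $G$-knots that meet $\mathcal{C}$. The space
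$\mathcal{K}_\Gamma^{\rm sym}$ consists of the vectors fixed by the
stabilizer of $\Gamma$, which acts on $\mathcal{K}_\Gamma$ through a
finite group. If there are countably many such $G$-knots, then
$\HG(\mathcal{C})$ is separable.

For the converse we need nonzero summands. Take finitely many branches
at $x$, disjoint away from $x$. After adding one more if their number
is odd, we can join them in pairs to obtain a \emph{bouquet} $\Gamma$
of loops with no other node. The product $W_\Gamma$ of the spin-$1/2$
Wilson loops is a nonzero vector of $\mathcal{K}_\Gamma$. It is
unchanged when the loops are permuted or reversed, so it lies in
$\mathcal{K}_\Gamma^{\rm sym}$. Hence $\HG(\mathcal{C})$ is
nonseparable whenever $\mathcal{C}$ contains uncountably many
inequivalent bouquets.

\subsection{Contact and rigidity}

Work in a chart centred at $x$. A branch has a unique smooth
parametrization $\alpha(r)$, $r\ge0$, with $|\alpha(r)|=r$. The
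\emph{contact order} $c(\alpha,\beta)\in\{1,2,\ldots,\infty\}$ is the
order of vanishing of $\alpha-\beta$ at $r=0$. Thus $c=1$ when the unit
tangents differ. A star has \emph{finite contact} if $c<\infty$ for any
two of its branches. We write $\Gfin$ for the class of graphs all of
whose stars have finite contact.

The \emph{$k$-jet} of $\alpha$ is its Taylor polynomial of degree $k$.
Let $J^k$ be the set of $k$-jets at $x$. Two $k$-jets are
\emph{opposite} if they are exchanged by $r\to-r$, as are those of the
two halves of a smooth curve. For $B\in J^{k-1}$, the \emph{fibre}
$Y_B$ is the set of $k$-jets extending $B$.

For $k=1$ there is one fibre, the sphere $S^2$ of unit tangents. If the
tangents of $\alpha$ and $\beta$ make an angle $\theta$, then
${\rm dist}(\alpha(r),\beta)/r$ tends to $\sin\min(\theta,\pi/2)$,
which is comparable to $\theta$. For $k\ge2$, two branches over $B$,
with common unit tangent $v$, satisfy
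$\alpha(r)-\beta(r)=r^ku+O(r^{k+1})$. The equality $|\alpha|=|\beta|$
gives $u\perp v$. So $Y_B$ is a Euclidean plane, and
\beq
{\rm dist}(\alpha(r),\beta)=|u|\,r^k+o(r^k).
\eeq
An $L$-bi-Lipschitz map changes the ratio ${\rm dist}(y,\beta)/|y|^k$
by a factor of at most $L^{k+1}$. Therefore an admissible bi-Lipschitz
map $\phi$ preserves contact orders, acts on jets, and induces
\emph{bi-Lipschitz} bijections
\beq
\phi_B:Y_B\to Y_{\phi B}.
\eeq

We say that $\phi$ is \emph{rigid at order $k$} if, at every point and
for every $B\in J^{k-1}$, the map $\phi_B$ is induced by a linear map of
tangent spaces (for $k=1$), or is affine (for $k\ge2$). Otherwise
$\phi$ \emph{bends at order $k$}. A Lipschitz group bends at order $k$
if one of its elements does, and is rigid at order $k$ otherwise.

A diffeomorphism preserves opposite pairs and is rigid at all orders.
Indeed, for $k\ge2$ it replaces $u$ by the component of
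$D\phi(u)/|D\phi(v)|^k$ orthogonal to $D\phi(v)$. So our definitions do
not depend on the chart.

We shall often use coordinates $(w,z)\in\R^2\times\R$, and identify
$\R^2$ with $\C$ when convenient. The branches
\beq
w=p\,z^k+O(z^{k+1}),\qquad \pm z\ge0,\qquad p\in\R^2,
\label{sheets}
\eeq
define two \emph{sheets} of $k$-jets, each with coordinate $p$. For
$k=1$ the sheets are the two open hemispheres. For $k\ge2$ they are the
fibres over the $(k-1)$-jets $B^\pm$ of the two halves of the $z$-axis.
In both cases, opposite jets have the same $p$ and lie on different
sheets.

Rigidity produces moduli. Suppose that $G$ is rigid at order 1. Then it
preserves the cross-ratio used in \cite{FR},
\beq
\lambda=\frac{\det(v_1,v_2,v_3)\,\det(v_1,v_4,v_5)}
{\det(v_1,v_2,v_5)\,\det(v_1,v_4,v_3)},
\label{cross}
\eeq
of any five tangents in general position. Suppose instead that $G$ is
rigid at an order $k\ge2$. The branches $w=0$, $w=z^k$ and $w=sz^k$,
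with $z\ge0$ and $s>1$, give three collinear points of one fibre, and
$G$ preserves their affine ratio $s$. In either case the invariant
takes a continuum of values on bouquets of finite contact, while each
bouquet realizes only finitely many. Therefore

\begin{Pn}\label{rigid}
If a Lipschitz group $G$ is rigid at some order, then $\HG(\Gfin)$ is
nonseparable.
\end{Pn}

\subsection{Contact of infinite order}

We next exhibit a modulus that is preserved by \emph{every} admissible
homeomorphism, Lipschitz or not. Let $\alpha$ be the positive $z$-axis.
For $s\ge1$, let $\beta_s$ be the branch $w=e^{-s/z}$, $z\ge0$.

Consider a sequence of intervals $I_n=[a_n,b_n]$ of $\alpha$, with
$0<a_n<b_n\to0$, and an integer $q\ge2$. Call the sequence
\emph{$(\beta,q)$-long} if there is a link $\sigma$ ending at the
origin such that, for infinitely many $n$, $\sigma$ passes through $q$
points of $I_n$ and meets $\beta$ between two of them. This notion
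refers only to the topology and to the set of branches. Admissible
homeomorphisms therefore preserve it. Put
\beq
\kappa=\liminf_{n\to\infty}\ a_n\log\frac1{b_n-a_n}\ \in[0,\infty].
\eeq
We claim that
\beq
q\kappa<s\quad\Longrightarrow\quad (I_n)\ \mbox{is $(\beta_s,q)$-long}
\quad\Longrightarrow\quad q\kappa\le s.
\label{long}
\eeq

For the second implication, note that $\sigma$ is tangent to $\alpha$,
so near the origin it is a smooth graph $w(z)$. The real part of $w$
has $q$ zeros in $I_n$. It is therefore bounded on $I_n$ by
$C(b_n-a_n)^q$, with $C$ independent of $n$. At some point of $I_n$ it
equals $e^{-s/z}\ge e^{-s/a_n}$. Taking logarithms gives $q\kappa\le s$.

For the first implication, choose $\kappa'$ with $\kappa<\kappa'<s/q$
and put $\ell_n=e^{-\kappa'/a_n}$. Pass to a subsequence on which
$\ell_n\le b_n-a_n$, $\ell_n<a_n/2$ and $a_{n+1}<a_n/4$. Let
\[
P_n(z)=\prod_{j=1}^q\Big(z-a_n-\frac{j\ell_n}{q}\Big),\qquad
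z_n=a_n+\frac{3\ell_n}{2q}.
\]
Take a smooth function $\psi$ supported in $(1/2,2)$ and equal to 1 on
$[1,3/2]$, and set
\beq
w(z)=\sum_n\frac{e^{-s/z_n}}{P_n(z_n)}\ P_n(z)\ \psi(z/a_n).
\eeq
The terms have disjoint supports. Now $|P_n(z_n)|$ is a constant times
$\ell_n^q$, and $1/a_n-1/z_n\to0$. So the $n$-th coefficient is
$O(e^{-(s-q\kappa')/a_n})$, which is smaller than every power of $a_n$.
Hence $w$ is smooth up to $z=0$. Its graph meets $\alpha$ at the $q$
zeros of $P_n$, and meets $\beta_s$ at $z_n$, between the first two.
This proves (\ref{long}).

Suppose now that an admissible homeomorphism takes the branches
$(\alpha,\beta_1,\beta_s)$ to $(\alpha,\beta_1,\beta_t)$, with $s>t>1$.
Choose integers $q,q'\ge2$ with $t<q/q'<s$, and a sequence of intervals
with $1/q'<\kappa<s/q$. By (\ref{long}) it is $(\beta_s,q)$-long and
not $(\beta_1,q')$-long. Its image is then $(\beta_t,q)$-long and not
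$(\beta_1,q')$-long. The exponent $\tilde\kappa$ of the image thus
satisfies $q\tilde\kappa\le t$ and $q'\tilde\kappa\ge1$. This gives
$q/q'\le t$, a contradiction.

So the ordered triples $(\alpha,\beta_1,\beta_s)$, $s>1$, are pairwise
inequivalent. Each lies in a bouquet, and a bouquet has finitely many
triples of branches at its node. We conclude that

\begin{Pn}\label{flat}
For every group $G$ of admissible homeomorphisms, the space
$\HG(\Gall)$ built on all smooth graphs is nonseparable.
\end{Pn}

\subsection{Discussion}

Proposition~\ref{flat} does not contradict the count of equivalence
classes in \cite{FR}, because not all elements of $\Diff^*$ are
admissible. For example, the germ
$(w,z)\mapsto(w+(|w|^2+z^2)^{3/4},z)$ has a single singular point, and
it takes the positive $z$-axis to the curve $w=z^{3/2}$, which is not a
branch. If the gauge group is to act on the spin network states, we
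must restrict the graphs. The class $\Gfin$ is preserved by every
Lipschitz group. It allows any valence and tangencies of any finite
order. It also contains all graphs with analytic links, since two
analytic branches with the same Taylor series coincide.

The Lipschitz condition has a classical meaning. An element of
$\Diff^*$ is locally bi-Lipschitz exactly when it and its inverse pull
back smooth metrics to locally bounded ones. The condition cannot be
tightened to $C^1$, because a $C^1$ diffeomorphism is rigid at order 1.

It remains to see whether a Lipschitz group can have moduli on $\Gfin$
for some reason other than rigidity. A nonlinear map could destroy the
cross-ratio and still leave some more complicated invariant of nodes of
high valence. We now show that this does not happen when the group
bends at every order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
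\section{Extensions that remove the moduli}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $G$ is a Lipschitz group. Fix a chart around a point
$0$. Let $\bG$ be the group of germs at $0$ of the elements of $G$
fixing $0$. Since $\Diff$ is transitive on $\Sigma$, rigidity of $G$
can be tested on $\bG$ at $0$. Let $\bD$ be the group of germs of
orientation-preserving diffeomorphisms fixing $0$. Each such germ
extends to an element of $\Diff$ with arbitrarily small support. Let
$\bN\subset\bG$ be the group generated by the germs $g^{-1}dg$, with
$g\in\bG$ and $d\in\bD$. Then $\bD\subset\bN$, and \emph{each element
of $\bN$ extends to an element of $G$ supported in an arbitrarily small
ball around $0$}.

\subsection{Bending moves jets independently}

Assume that $G$ bends at order $k$. Let $p_1,\ldots,p_n\in J^k$, no two
of them equal or opposite. Write $B_j$ for the $(k-1)$-jet under $p_j$,
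and $Y_j=Y_{B_j}$. We show that $\bN$ can displace the $p_j$
independently in their fibres. Our strategy is to show that any linear
constraint on their velocities would force $G$ to be rigid.

Let $\xi$ be a smooth vector field vanishing to order at least $k$ at
$0$. Its flow $e^{t\xi}$ lies in $\bD$ and fixes all $(k-1)$-jets. On
each fibre it induces a flow, whose generator we also call $\xi$. For
$k=1$ this is a \emph{projective} field on $S^2$, that is, one induced
by a linear field on $\R^3$. For $k\ge2$ it is a constant field. Its
value is obtained by evaluating the degree $k$ part of $\xi$ at the
unit tangent $v$ and projecting orthogonally to $v$, so it can be any
vector.

For $g\in\bG$ define, on each fibre $Y_B$,
\beq
(g^*\xi)(p)=\big(Dg_B(p)\big)^{-1}\,\xi(gp).
\eeq
Since $g_B$ is bi-Lipschitz, this field is bounded, and by Rademacher's
theorem it is defined almost everywhere. Call $g$ \emph{regular} if
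$g_{B_j}$ is differentiable at $p_j$ for every $j$. We claim that the
vectors
\beq
\big((g^*\xi)(p_1),\ldots,(g^*\xi)(p_n)\big),\qquad g\ \mbox{regular},
\label{vel}
\eeq
span the $2n$-dimensional tangent space of $Y_1\times\cdots\times Y_n$.
Suppose that they do not. Then there are covectors $\lambda_j$, with
$\lambda_n\ne0$ after renumbering, such that
\beq
\sum_{j=1}^n\lambda_j\big((g^*\xi)(p_j)\big)=0
\label{rel}
\eeq
for all $\xi$ and all regular $g$. We derive a contradiction in three
steps.

\medskip\noindent\emph{Reduction to two sheets.}
For $k=1$, choose coordinates in which $p_n$ has $z>0$ and no $p_j$ has
$z=0$. For $k\ge2$, choose coordinates in which $B_n=B^+$. Let $I$ be
the set of indices $j$ for which $p_j$ lies on one of the two sheets
(\ref{sheets}). For $j\in I$, let $\epsilon_j=\pm$ denote that sheet,
and write $p_j\in\R^2$ also for the coordinate. \emph{These points of
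$\R^2$ are distinct}, because no two of the jets are equal or opposite.

Fix an arbitrary $g\in\bG$ and an arbitrary $\xi$. Let
$X^\pm:\R^2\to\R^2$ be the field $g^*\xi$ on the two sheets. For
$k\ge2$ these functions are bounded. For $k=1$, boundedness in the
round metric of $S^2$ reads
\beq
|X^\pm(p)|^2+\det\big(p,X^\pm(p)\big)^2\le C\,(1+|p|^2)^2.
\label{round}
\eeq
In both cases $X^\pm$ are tempered distributions. For a $2\times2$
matrix $A$ with $\det A>0$, put
\beq
\Psi_A(b)=\sum_{j\in I}\lambda_j\big(A^{-1}X^{\epsilon_j}(Ap_j+b)\big),
\qquad b\in\R^2 .
\eeq
We show that \emph{the Fourier transform of $\Psi_A$ is supported at
the origin}.

For $k=1$, every index is in $I$. The map $a(w,z)=(Aw+bz,z)$ acts on
both sheets by $p\mapsto Ap+b$. For almost every $b$ the germ $ga$ is
regular, and (\ref{rel}) applied to it gives $\Psi_A(b)=0$.

For $k\ge2$ we must eliminate the indices outside $I$. For each of
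them, choose a smooth curve $C_j$ through $0$, one half of which has
jet $p_j$. Let $c_j$ be the order of vanishing of $w$ along $C_j$.
Since $B_j\ne B^\pm$, we have $1\le c_j\le k-1$. Number these indices
$1,\ldots,m$, so that $c_1\le\cdots\le c_m$. There is a smooth real
function $f_j$ that vanishes on $C_j$ and satisfies
\[
f_j(0,z)=z^{c_j}+O(z^{c_j+1}).
\]
If $c_j=1$, this holds because $C_j$ is not tangent to the axis. If
$c_j\ge2$, then $C_j$ is a graph $w=w_j(z)$, and we take a multiple of
a component of $w-w_j(z)$. Fix $u\in\R^2$ and define $d_j\in\bD$ by
\beq
d_j(w,z)=\big(w+z^{k-c_j}f_j(w,z)\,u,\ z\big).
\eeq
This germ has three properties.
\begin{enumerate}
\item[(i)] It is the identity on $Y_j$. Along a branch over $B_j$ we
have $f_j=O(r^k)$, so the displacement is $O(r^{k+1})$.
\item[(ii)] It maps $Y_l$ to itself for $j<l\le m$. Along a branch over
$B_l$ we have $w=O(r^{c_j})$. Hence $f_j=O(r^{c_j})$, and the
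displacement is $O(r^k)$.
\item[(iii)] It acts on both sheets by $p\mapsto p+u$. There $w=O(z^k)$,
so $f_j=z^{c_j}+O(z^{c_j+1})$.
\end{enumerate}
For $E\subset\{1,\ldots,m\}$, let $d_E$ be the composition of the $d_j$
with $j\in E$, those with smaller index being applied first. By (i) and
(ii), the restriction of $d_E$ to $Y_j$ does not depend on whether $j$
belongs to $E$.

Let $a$ be the map $(w,z)\mapsto(Aw,z)$ followed by $e^{\eta}$, where
$\eta$ is a homogeneous polynomial vector field of degree $k$. It acts
on both sheets by $p\mapsto Ap+b$, where $b$ is the $w$-component of
$\eta$ at the point $(w,z)=(0,1)$. Each map $\eta\mapsto a\,d_E\,p_j$
is an affine surjection onto a fibre. Hence, for almost every $\eta$,
all the germs $g\,a\,d_E$ are regular. Apply (\ref{rel}) to these
germs, multiply by $(-1)^{|E|}$, and sum over $E$. The terms with
$j\le m$ cancel in pairs. By (iii), what remains is
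\beq
\sum_{l=0}^m(-1)^l\binom ml\,\Psi_A(b+lAu)=0
\qquad\mbox{for almost every }b.
\eeq
Thus $(1-e^{i\omega\cdot Au})^m\,\widehat\Psi_A(\omega)=0$ for every
$u$. Near any $\omega\ne0$, the first factor is nonzero for a suitable
$u$. So $\widehat\Psi_A$ is supported at the origin.

\medskip\noindent\emph{The field $X^+$ is a polynomial.}
We have shown that, as distributions on $\omega\ne0$,
\beq
\sum_{j\in I}e^{i\omega\cdot Ap_j}\,
\lambda_j\big(A^{-1}\widehat X^{\epsilon_j}(\omega)\big)=0
\qquad\mbox{for all }A.
\label{fourier}
\eeq
Discard the indices with $\lambda_j=0$, and let $S$ be the set of signs
$\epsilon_j$ that remain. It contains $\epsilon_n=+$. Fix
$\omega_0\ne0$, and suppose that vectors $y^\epsilon\in\C^2$,
$\epsilon\in S$, satisfy
\beq
\sum_je^{i\omega_0\cdot Ap_j}\,\lambda_j(A^{-1}y^{\epsilon_j})=0
\qquad\mbox{for all }A.
\label{symbol}
\eeq
After multiplication by $\det A$, the coefficients of the exponentials
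are polynomials in $A$. The linear forms $A\mapsto\omega_0\cdot Ap_j$
are distinct, because the $p_j$ are. Exponentials of distinct linear
forms are linearly independent over the polynomials, on any open set.
Hence $\lambda_j(A^{-1}y^{\epsilon_j})=0$ for all $A$ and each $j$, and
this forces $y^{\epsilon_j}=0$.

We can therefore choose $2|S|$ matrices $A$ for which the equations
(\ref{symbol}) form an invertible square system. The corresponding
equations (\ref{fourier}) have a smooth coefficient matrix, invertible
near $\omega_0$. So $\widehat X^+$ vanishes near $\omega_0$. It follows
that $\widehat X^+$ is supported at the origin, and $X^+$ is almost
everywhere equal to a polynomial. This holds for every $g\in\bG$ and
every $\xi$.

\medskip\noindent\emph{The group is rigid.}
Let $k\ge2$. Then $X^+$ is a bounded polynomial, hence a constant.
Since $\xi$ is an arbitrary constant field on $Y_{gB^+}$, the
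derivative of the Lipschitz map $g_{B^+}$ is almost everywhere
constant. So $g_{B^+}$ is affine for every $g$. As $\bD$ is transitive
on $J^{k-1}$, the group $G$ is rigid at order $k$.

Let $k=1$. By (\ref{round}), $X^+$ has degree at most 2 and its
quadratic part is parallel to $p$. That part is thus $\ell(p)\,p$, with
$\ell$ linear. The fields of this form are exactly the projective ones.
Composing $g$ with rotations, we see that $g^*\xi$ is projective on
every open hemisphere. Projective fields that agree on an open set
coincide, so $g^*\xi$ is almost everywhere equal to a single projective
field $\zeta$.

By Fubini's theorem, for almost every $p\in S^2$ the Lipschitz curve
$t\mapsto g(e^{t\zeta}p)$ has velocity $\xi$ for almost every $t$.
Hence $g\,e^{t\zeta}=e^{t\xi}g$ almost everywhere on $S^2$, and by
continuity everywhere. So $g^{-1}$ maps the zero set of $\xi$ onto that
of $\zeta$. Every great circle is the zero set of some $\xi$; for
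instance, the shear $(w,z)\mapsto(w+tz,z)$ fixes exactly the directions
with $z=0$. The zero set of $\zeta$ is the set of unit eigenvectors of
a $3\times3$ matrix, and it is homeomorphic to a circle only if it is a
great circle.

Thus all elements of $\bG$ map great circles onto great circles. They
then preserve antipodal pairs and induce collineations of $\R P^2$. By
the fundamental theorem of projective geometry, $g(v)=\pm Lv/|Lv|$ with
$L$ linear, and the sign is constant by continuity. So $G$ is rigid at
order 1.

\medskip
In both cases we have contradicted the assumption that $G$ bends at
order $k$. Hence the vectors (\ref{vel}) span. Choose $2n$ pairs
$(g_l,\xi_l)$ that give a basis, and put
\beq
\Phi_t=\big(g_1^{-1}e^{t_1\xi_1}g_1\big)\cdots
\big(g_{2n}^{-1}e^{t_{2n}\xi_{2n}}g_{2n}\big)\in\bN,\qquad t\in\R^{2n}.
\eeq
If a bi-Lipschitz map is differentiable at a point, its inverse is
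differentiable at the image point. By the chain rule, the continuous
map $t\mapsto(\Phi_tp_1,\ldots,\Phi_tp_n)$ is differentiable at $t=0$,
and its partial derivatives there are the chosen basis. In suitable
coordinates it has the form $t\mapsto t+o(|t|)$. By Brouwer's fixed
point theorem, the image of any ball around $0$ then contains a ball
around $0$. We have proved

\begin{Pn}\label{open}
Let $G$ bend at order $k$, and let $p_1,\ldots,p_n\in J^k$, no two
equal or opposite. There is a family $\Phi_t\in\bN$, $t\in\R^{2n}$,
with $\Phi_0={\rm id}$, which fixes all $(k-1)$-jets and acts on every
fibre continuously in $t$, such that
$t\mapsto(\Phi_tp_1,\ldots,\Phi_tp_n)$ maps each neighbourhood of $0$
onto a neighbourhood of $(p_1,\ldots,p_n)$ in
$Y_1\times\cdots\times Y_n$.
\end{Pn}

\subsection{Classes of stars are countable}

Assume now that $G$ bends at every order. We count the orbits of $\bN$,
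first on jets and then on stars. Opposite jets need care, because $G$
may or may not keep them opposite. We handle both possibilities at once
by choosing representatives with as few opposite pairs as possible.

We show by induction on $k$ that $\bN$ has countably many orbits on
$(J^k)^n$. The set $J^0$ is a point. By the induction hypothesis, every
orbit in $(J^k)^n$ meets one of countably many products
$Y=Y_{B_1}\times\cdots\times Y_{B_n}$. Divide $Y$ into finitely many
strata, according to which pairs of entries are equal and which are
opposite. Given an orbit that meets $Y$, choose a point $p$ of the
intersection with the fewest opposite pairs. Select a maximal family of
entries of $p$ of which no two are equal or opposite. A point of the
stratum of $p$ is determined by the selected entries.

Apply Proposition~\ref{open} to these entries. The bijection $\Phi_t$
preserves equalities and inequalities between entries. For small $t$ it
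creates no new opposite pair, by continuity. It then destroys none, by
the choice of $p$. So $\Phi_tp$ stays in the stratum of $p$, and the
orbit contains a neighbourhood of $p$ in that stratum. A stratum is
second countable, so any family of disjoint nonempty open subsets of it
is countable. Therefore

\begin{Pn}\label{jets}
If $G$ bends at every order, then $\bN$ has countably many orbits on
$(J^k)^n$, for all $k$ and $n$.
\end{Pn}

To pass from jets to stars we use a standard interpolation argument.
Let $(\alpha_1,\ldots,\alpha_n)$ be an ordered star of finite contact.
Let $\bar c(\alpha_i,\alpha_j)$ be the order of vanishing of the formal
series $\alpha_i(r)-\alpha_j(-r)$. It is infinite exactly when the two
branches are the halves of a smooth curve, and then we call them
\emph{partners}. By finite contact, a branch has at most one partner.
The \emph{pattern} of the star is the list of the numbers
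$c(\alpha_i,\alpha_j)$ and $\bar c(\alpha_i,\alpha_j)$, $i\ne j$. Let
$M\ge1$ be the least integer that bounds its finite entries, and put
$\nu=nM$.

Take two ordered stars with the same pattern and the same $\nu$-jets.
Join the partners and prolong the other branches smoothly through $0$.
This gives two families of at most $n$ curves $\gamma_i(t)$ and
$\gamma_i'(t)$, with $\gamma_i'-\gamma_i=O(t^{\nu+1})$. For $i\ne j$,
the distance from $\gamma_i(t)$ to the curve $\gamma_j$ is at least a
constant times $|t|^M$. Straightening $\gamma_j$ and taking a
transversal coordinate, we get a function $f_{ij}$ that vanishes on
$\gamma_j$ and has order at most $M$ along $\gamma_i$. The product
$F_i=\prod_{j\ne i}f_{ij}$ has order at most $(n-1)M$ along $\gamma_i$.
So the quotient
\[
\frac{\gamma_i'(t)-\gamma_i(t)}{F_i(\gamma_i(t))}
\]
is smooth and $O(t^2)$. Extend it from $\gamma_i$ to a smooth function
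$u_i(x)=O(|x|^2)$. The map
\beq
x\mapsto x+\sum_iF_i(x)\,u_i(x)
\eeq
has derivative 1 at the origin and takes each $\gamma_i(t)$ to
$\gamma_i'(t)$. Hence

\begin{Pn}\label{det}
Two ordered stars of finite contact with the same pattern and the same
$\nu$-jets are related by an element of $\bD$.
\end{Pn}

Now choose, in each $\bN$-orbit of ordered stars of finite contact, a
star with the fewest pairs of partners. Label the orbit by the pattern
of this star and by the $\bN$-orbit of its $\nu$-jets. By
Proposition~\ref{jets}, there are countably many labels.

Suppose that two chosen stars $\alpha$ and $\beta$ have the same label.
Take $g\in\bN$ such that $g\alpha$ has the $\nu$-jets of $\beta$. Every
finite entry of the pattern of $\beta$ is at most $\nu$, so it is also
the corresponding entry for $g\alpha$. The pairs of partners of
$g\alpha$ are therefore among those of $\beta$. But $\beta$ has as many
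pairs as $\alpha$, and $g\alpha$ cannot have fewer. So $g\alpha$ and
$\beta$ have the same pattern, and Proposition~\ref{det} puts them in
the same orbit. Distinct orbits thus have distinct labels, and

\begin{Pn}\label{stars}
If $G$ bends at every order, then $\bN$ has countably many orbits on
stars of finite contact.
\end{Pn}

\subsection{$G$-knots of finite contact are countable}\label{global}

We still assume that $G$ bends at every order. Choose a countable list
of model stars, one from each orbit in Proposition~\ref{stars}. Let
$\Gamma\in\Gfin$. Using elements of $G$ supported in small disjoint
balls around its nodes, we can make the star at each of these nodes
diffeomorphic to a model.

These maps may create new nodes along the links. The new nodes are
bivalent and of finite contact, and such stars have only countably many
diffeomorphism types. To see this, take one branch to be the positive
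$z$-axis. If the other is not tangent to the axis, it can be
straightened into another coordinate half-axis. Otherwise it is a graph
$w(z)$ over $\pm z\ge0$. If $w=z^ju(z)$ with $u(0)\ne0$, the
diffeomorphism $(w,z)\mapsto(w/u(z),z)$ turns it into $w=z^j$. If $w$
vanishes to infinite order, finite contact forces the sign $-$, and the
point is not a node. Add these bivalent types to the list, and close
the list under reflection.

It remains to count, up to $\Diff$, the graphs all of whose nodes are
diffeomorphic to models. Fix distinct points $x_1,x_2,\ldots$ of
$\Sigma$, with a chart around each. By an element of $\Diff$ we can
move the nodes to $x_1,\ldots,x_N$ and make the graph coincide with
fixed representatives of the models in small disjoint coordinate balls.
We take the radii rational, and so small that the branches are
transversal to all the concentric spheres inside the balls. There are
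countably many choices of these data.

Fix the data and remove the open balls of half the radius. What is left
of the graph is an embedded compact 1-manifold, with a prescribed
collar at its boundary. These embeddings form a second countable space
in the $C^\infty$ topology. Two sufficiently close ones are isotopic
relative to the collar. By the isotopy extension theorem
\cite[Chapter 8]{Hirsch}, they are related by an element of $\Diff$
that is the identity on the removed balls. The equivalence classes are
thus open, and so there are countably many.

Hence $\Gfin$ contains countably many $G$-knots. Combining this with
(\ref{HG}) and Proposition~\ref{rigid}, we obtain our main result.

\begin{Pn}\label{main}
Let $G$ be any group of admissible, locally bi-Lipschitz homeomorphisms
of $\Sigma$ that contains $\Diff$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\HG(\Gfin)$ is separable;
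\item[(b)] $G$ has countably many orbits on $\Gfin$;
\item[(c)] $G$ bends at every order $k\ge1$.
\end{enumerate}
\end{Pn}

\subsection{One extended diffeomorphism is enough}

We now construct a single admissible map that bends at every
order.\footnote{Nonsmooth homeomorphisms that preserve smooth curves
have been studied on surfaces by Le Roux and Wolff \cite{LW} and by
Booth \cite{Booth}.} Work in a chart with coordinates
$(w,z)\in\C\times\R$. For $k\ge1$ put $\zeta_k=w-2^{-k}z$, and consider
the horn
\beq
H_k=\big\{\,0<z<4^{-k},\quad |\zeta_k|<2^{-k-2}z^k\,\big\}.
\eeq
On $H_k$, the slope $w/z$ lies in the disc of centre $2^{-k}$ and
radius $2^{-k-2}$. These discs have disjoint closures, so the horns are
disjoint. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to 1 on
$[0,1/2]$ and to 0 on $[3/4,\infty)$, and let $0<\varepsilon<1$. Define
$h$ to be the identity outside the horns, and on $H_k$ put
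\beq
h(w,z)=\big(2^{-k}z+e^{i\theta_k}\zeta_k,\ z\big),\qquad
\theta_k=\varepsilon\ \chi(4^kz)\ 
\chi\Big(\frac{2^{k+2}|\zeta_k|}{z^k}\Big).
\label{h}
\eeq

In each plane of constant $z$, the map $h$ rotates the circles of
constant $|\zeta_k|$. So it preserves the coordinate volume, and its
inverse is obtained by changing the sign of $\varepsilon$. It is smooth
away from the origin, because the horns accumulate only there. On $H_k$
we have $h-{\rm id}=((e^{i\theta_k}-1)\zeta_k,0)$, and
\[
|\zeta_k|\,|\nabla\theta_k|\le\varepsilon\,\|\chi'\|_\infty
\big(4^k2^{-k-2}z^k+2+k\,2^{-k-2}z^{k-1}\big)
\le4\varepsilon\,\|\chi'\|_\infty .
\]
Hence $h-{\rm id}$ is Lipschitz with constant $O(\varepsilon)$, and so
is $h^{-1}-{\rm id}$.

To prove admissibility, we need only consider branches at the origin.
If the tangent does not point into $z>0$, the branch misses the horns.
Otherwise it is a graph $w=z\,u(z)$, with $u$ smooth. If $u(0)=0$, it
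again misses all the horns near the origin, because $u=O(z)$ while
$|w/z|>\frac34\sqrt z$ on every horn. If $u(0)\ne0$, it can meet only
one horn $H_k$ near the origin. If $\zeta_k$ vanishes along the branch
to order less than $k$, it misses that horn too. In the remaining case
$\zeta_k/z^k$ is smooth along the branch, hence so is $\theta_k$, and
the image is a smooth graph over $z$. The same argument applies to
$h^{-1}$.

Finally, on the $k$-jets $\zeta_k=p\,z^k+O(z^{k+1})$ with
$|p|<2^{-k-2}$, the map $h$ acts by
\beq
p\mapsto F_k(p)=e^{i\varepsilon\chi(2^{k+2}|p|)}\,p .
\eeq
This is the identity on one open set and a nontrivial rotation on
another. It is therefore neither affine nor projective, and $h$ bends
at order $k$. Proposition~\ref{main} gives

\begin{Pn}\label{one}
For every $\delta>0$ there is a $(1+\delta)$-bi-Lipschitz,
volume-preserving homeomorphism $h$, supported in a coordinate ball and
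smooth with its inverse outside one point, such that the group
$G_h\subset\Diff^*$ generated by $\Diff$ and $h$ is admissible and
$\mathcal{H}_{G_h}(\Gfin)$ is separable.
\end{Pn}

The same example shows that no order can be dropped from condition (c).
Omit the $k$-th horn from (\ref{h}). The horns with $j>k$ move points
by $O(r^j)$, so they act trivially on $k$-jets. A horn with $j<k$
replaces $\zeta_j=z^ju(z)$ by $z^jF_j(u(z))$. Once the lower
coefficients of $u$ are fixed, this is affine in the coefficient of
$z^{k-j}$. The resulting group bends at every order except $k$, and its
state space is nonseparable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The area operator and the Rovelli--Smolin volume operator \cite{RSvol}
were treated in \cite{FR} for $\Diff^*$, and that treatment applies to
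the subgroup $G_h$. Here we examine the Ashtekar--Lewandowski volume
operator, which is sensitive to the tangents at the nodes.

\subsection{Volume and cross-ratio}

Up to a positive constant, the operator of \cite{AL} for a region
$\mathcal{R}$ is
\beq
V(\mathcal{R})=\sum_{x\in\mathcal{R}}\
\Big|\sum_{a<b<c}\epsilon_{abc}\,q_{abc}\Big|^{1/2},\qquad
q_{abc}=\vec J_a\cdot(\vec J_b\times\vec J_c).
\label{V}
\eeq
Here $a,b,c$ label the branches at the node $x$, the $\vec J_a$ are the
$su(2)$ generators acting on them, and $\epsilon_{abc}\in\{0,\pm1\}$ is
the sign of the determinant of their outgoing tangents. The operator is
\emph{$G$-covariant} if
$U_\phi V(\mathcal{R})U_\phi^{-1}=V(\phi\mathcal{R})$ for all
$\phi\in G$. In this subsection $G$ need not be Lipschitz.

At a gauge-invariant four-valent node we have $\sum_a\vec J_a=0$, which
gives $q_{123}=-q_{124}=q_{134}=-q_{234}$. The inner sum in (\ref{V})
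is then $\sigma q_{123}$, with
\beq
\sigma=\epsilon_{123}-\epsilon_{124}+\epsilon_{134}-\epsilon_{234}.
\eeq
When the four spins are $1/2$, the eigenvalues of $q_{123}$ are
$\pm\sqrt3/4$. Bivalent nodes contribute nothing. So for two loops
joined at one point, the product $W_\Gamma$ of their Wilson loops
satisfies
\beq
V(\Sigma)\,W_\Gamma=\Big(\frac{\sqrt3}{4}\,|\sigma|\Big)^{1/2}W_\Gamma .
\eeq
Since $U_\phi W_\Gamma=W_{\phi\Gamma}$, covariance implies that every
$\phi\in G$ preserves $|\sigma|$.

Take three branches at a point, with independent tangents
$v_1,v_2,v_3$. Add a fourth with tangent $-(v_1+v_2+v_3)$, so that
$|\sigma|=4$. The image star has $|\sigma|=4$ as well, which requires
all four signs to be nonzero. Thus $\phi$ and $\phi^{-1}$ preserve the
independence of tangents.

Two branches have parallel tangents exactly when they belong to no
independent triple. So $\phi$ induces a bijection between the
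projective planes of tangent lines, and this bijection preserves
collinearity in both directions. By the fundamental theorem of
projective geometry, it is induced by a linear map. It therefore
preserves the cross-ratio (\ref{cross}).

Call a star \emph{generic} if no two of its tangents lie on the same
line, and let $\Ggen\subset\Gfin$ be the class of graphs whose nodes
are all generic. The cross-ratio already takes a continuum of values on
generic bouquets. Therefore

\begin{Pn}\label{nogo}
Let $G$ be any group of admissible homeomorphisms under which $V$ is
covariant. Then $\HG(\mathcal{C})$ is nonseparable for every class
$\mathcal{C}\supset\Ggen$.
\end{Pn}

\subsection{Generic nodes}

For Lipschitz groups, Proposition~\ref{nogo} has a converse. If $G$ is
rigid at order 1, each of its elements multiplies all the
$\epsilon_{abc}$ at a node by a common sign, so $V$ is covariant.
Suppose instead that $G$ bends at order 1. We show that all ordered
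generic stars with $n$ branches are then $\bN$-equivalent, whatever $G$
does at higher orders.

The $n$-tuples of pairwise nonparallel unit vectors form a connected
space, the complement in $(S^2)^n$ of finitely many submanifolds of
codimension two. By Proposition~\ref{open}, the $\bN$-equivalence
classes in this space are open. So there is only one class.

Suppose that two generic stars have the same $(k-1)$-jets, with
$k\ge2$. For a given $j$, choose $g\in\bN$ that takes the $j$-th
tangent to the positive $z$-axis and all the others into the plane
$z=0$. Consider the germs $g^{-1}d_u\,g$, where
$d_u(w,z)=(w+z^ku,z)$ and $u\in\R^2$. They fix all $(k-1)$-jets and act
transitively on the fibre of the $j$-th branch. They also fix the
$k$-jets of the other branches, since $z=O(r^2)$ along the images of
these under $g$. We can thus match the $k$-jets one branch at a time.

By induction, the jets can be matched to any finite order. Generic
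stars with $n$ branches all have the same pattern, so
Proposition~\ref{det} shows that they are equivalent. The argument of
Section~\ref{global} then shows that only countably many $G$-knots meet
$\Ggen$. We obtain

\begin{Pn}\label{dich}
For a Lipschitz group $G$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $G$ is rigid at order 1, $V$ is $G$-covariant, and
$\HG(\Ggen)$ is nonseparable.
\item[(b)] $G$ bends at order 1, $V$ is not $G$-covariant, and
$\HG(\Ggen)$ is separable.
\end{enumerate}
\end{Pn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have characterized the bi-Lipschitz gauge groups that give LQG a
separable space of invariant states on graphs of finite contact: they
are the groups that bend at every order. One map added to the
diffeomorphisms is enough. The resulting subgroup of $\Diff^*$ acts
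unitarily on the spin network states and keeps classical metrics
bounded. Its knot classes are finer than those of \cite{FR}, since the
contact orders survive as discrete quantum numbers.

The result is sharp in several respects. The Lipschitz condition cannot
be replaced by $C^1$, no order can be omitted from the criterion, and
the class of graphs cannot be enlarged to all smooth graphs. Moreover,
no group of homeomorphisms acting on spin networks combines
separability with covariance of the Ashtekar--Lewandowski volume.

We have not classified the admissible groups that fail to be Lipschitz.
Propositions~\ref{flat} and~\ref{nogo} apply to them, and
$\HG(\Gfin)$ is separable whenever $G$ contains a Lipschitz group that
bends at every order. Our results concern the kinematics only, and do
not address separability after the hamiltonian constraint is imposed.

\end{document}
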